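# No Uniform Reduction for Promise Constraint Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single reduction accounts for the whole hardness side of the CSP dichotomy. For Promise CSPs, the candidate for this role is the $k$-consistency reduction, and it has been suggested that every NP-hard finite template admits such a reduction from 3-coloring. We refute this. We give an explicit template, with one relation and a two-element target, whose Promise CSP is NP-hard, although only CSPs of bounded width reduce to it by consistency.

The natural repairs fail as well. No reduction from 3-coloring to our problem is definable in fixed-point logic with counting. Unless P = NP, there is also no polynomial-time reduction in which each new variable is computed from $n^{1-\delta}$ old ones, which excludes higher levels combined with any sound polynomial-time pruning. The reason is that a finite template can force a reduction to create a numerical gap, as the PCP theorem does.

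## 1 Introduction

An instance of the constraint satisfaction problem (CSP) asks for values of variables that meet a list of local requirements. When the domain and the allowed relations form a fixed finite template, the problem is in P or NP-complete, by the theorem of Bulatov [Bul17] and Zhuk [Zhu20]. The hardness side of this theorem is uniform. Every hard case receives a gadget reduction from 3-coloring, and this reduction is always the same construction [BOP18, BBKO21].

In a Promise CSP (PCSP), a template is a pair $(\mathbb A,\mathbb B)$ of finite structures. One has to tell instances solvable in $\mathbb A$ from instances not solvable in $\mathbb B$. Here gadgets no longer suffice, and hardness results such as [DRS05] were first derived from the PCP theorem. That theorem concerns the fraction of satisfied constraints, whereas a PCSP mentions no fractions, so its use looked avoidable. Barto and Kozik [BK22] did avoid it in many known cases, and they set the goal of finding one uniform reduction for all NP-hard PCSPs.

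Dalmau and Opršal [DO24] proposed a candidate, the *$k$-consistency reduction*. It lists the partial solutions on all sets of at most $k$ variables, removes those that are not locally consistent, and applies the standard gadget. These reductions compose, include those of [BK22], and explain most known hardness results. For a few results, such as [Hua13], they left open whether such an explanation exists. Barto, Hadek, and Zhuk [BHZ26] recently characterized the reductions by minion homomorphisms. The question behind this line of work, raised in [DO24], is the following.

> Does every NP-hard PCSP with a finite template admit a $k$-consistency reduction from 3-coloring, for some $k$?

We show that the answer is negative, and that it stays negative for much larger classes of reductions.

### 1.1 Consistency reductions

We say that one problem *reduces by consistency* to another if the $k$-consistency reduction between them is correct for some $k$. From now on, $(\mathbb A,\mathbb B)$ denotes the template of Definition 3.2. It has a single relation, and $B=\{0,1\}$.

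**Theorem 1.1.** *$\mathrm{PCSP}(\mathbb A,\mathbb B)$ is NP-hard. For a finite structure $\mathbb E$, the problem $\mathrm{CSP}(\mathbb E)$ reduces to it by consistency if and only if $\mathbb E$ has bounded width.*

The theorem uses no complexity assumption. It excludes 3-coloring and 3SAT as sources of a reduction, and even linear equations over $\mathbb Z_2$.

Let $\mathcal M$ be the polymorphism minion of $(\mathbb A,\mathbb B)$. In the language of [BHZ26, Section 6], no minion $\mathrm{lvl}_k(\omega\mathcal M)$ has a homomorphism to the minion of projections. Nor does $\mathcal M$ have a $(d,r)$-homomorphism to projections in the sense of [BK22].

NP-hard CSPs all reduce to each other by gadgets (if P ≠ NP). For PCSPs, even consistency reductions leave infinitely many classes.

**Theorem 1.2.** *There are infinitely many finite templates with NP-hard PCSPs such that none of these problems reduces to another by consistency.*

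### 1.2 Stronger reductions

There are two natural ways to strengthen the reduction. Consistency reductions are essentially the reductions definable in Datalog [DO24], so one may pass to a stronger logic. Fixed-point logic with counting (FPC) adds negation and arithmetic.

**Theorem 1.3.** *If a finite structure $\mathbb E$ does not have bounded width, then no FPC interpretation is a reduction from $\mathrm{CSP}(\mathbb E)$ to $\mathrm{PCSP}(\mathbb A,\mathbb B)$.*

Alternatively, one may prune the partial solutions by a stronger algorithm. Candidates include linear, semidefinite, and affine relaxations, together with their singleton versions and higher levels [Zhu25, BHZ26]. Whatever the pruning, the intended value of each new variable remains a function of $k$ old variables. We call the number of old variables the *locality* of the reduction (Definition 6.1).

**Theorem 1.4.** *Assume $\mathrm P\neq\mathrm{NP}$. Let $\mathbb E$ be a finite structure with NP-hard CSP, and let $\delta>0$. Then there is no polynomial-time reduction from $\mathrm{CSP}(\mathbb E)$ to $\mathrm{PCSP}(\mathbb A,\mathbb B)$ with locality $O(n^{1-\delta})$ on instances of size $n$.*

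In this theorem, the construction of the new instance may be an arbitrary polynomial-time computation. Only the translation of solutions is restricted.

### 1.3 Tournaments

Our template expresses the following task. Given a Boolean CSP instance, attach to every constraint $C$ an assignment $s_C$ to *all* the variables, so that for any two constraints $C$ and $C'$,

$$s_C \text{ satisfies } C' \qquad\text{or}\qquad s_{C'} \text{ satisfies } C .$$

This condition is exact and involves only two constraints at a time, so a finite template can enforce it. It nevertheless has a quantitative consequence: some $s_C$ satisfies at least half of all the constraints. NP-hardness then follows from the PCP theorem.

On the other hand, the task can be carried out for many unsolvable instances. Suppose that we have a large number of assignments and that each constraint is violated by at most $t$ of them. Arrange the assignments into a tournament in which any $t$ players are all beaten by some other player. Let $s_C$ be a player that beats all the violators of $C$. If the condition failed for $C$ and $C'$, then $s_C$ and $s_{C'}$ would beat each other.

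A correct reduction must therefore never map a No-instance to an instance with such a family of assignments. The reductions in Theorems 1.1, 1.3, and 1.4 cannot avoid this. We give them a disjunction of many copies of one instance, and the $i$-th assignment pretends that the $i$-th copy is solvable. Each constraint of the output depends on few copies, so it is violated by few of these assignments.

### 1.4 Earlier ideas, limits, and directions

The tournaments that we use are those of Schütte's problem, whose existence was proved by Erdős [Erd63]. Unsolvable instances whose defect can be placed in many positions are familiar from [CFI92]. Disjunctions of linear systems were used against affine relaxations in [LP24]. The difficulty of creating a numerical gap by a definable reduction is also a known theme: Atserias and Dawar [AD19] replace the PCP theorem by a direct construction. Our contribution is a finite promise template that needs such a gap (Corollary 3.7).

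Our results do not contradict a P versus NP-hard dichotomy for PCSPs. They also leave open whether consistency reductions explain particular problems, such as approximate graph coloring. They show that a general hardness theory cannot rest on the reductions above with an ordinary CSP as the source.

Two weaker forms of uniformity remain possible. Is every NP-hard PCSP hard by a consistency reduction from Gap Label Cover? Is there a least NP-hard finite template with respect to consistency reductions?

## 2 Preliminaries

All structures are finite, and $[n]=\{1,\dots,n\}$. An *instance* consists of variables and of constraints $x_1\dots x_n\in S$, where $S$ is a relation symbol. Its *size* is the number of variables and constraints. A *template* is a pair of structures $(\mathbb A',\mathbb B')$ with a homomorphism $\mathbb A'\to\mathbb B'$. A *reduction* maps Yes-instances to Yes-instances and No-instances to No-instances.

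The *polymorphism minion* $\mathcal N=\mathrm{Pol}(\mathbb A',\mathbb B')$ assigns to a finite set $D$ the set $\mathcal N^{(D)}$ of homomorphisms $(\mathbb A')^D\to\mathbb B'$. For $\alpha\colon D\to E$, the minor map is given by $\mathcal N^{(\alpha)}(f)(\varphi)=f(\varphi\circ\alpha)$.

Let $\mathcal I$ be an instance of $\mathrm{CSP}(\mathbb E)$. A *partial solution* on a set $U$ of variables is a map $U\to E$ that satisfies all constraints whose variables lie in $U$.

**Definition 2.1 (Strategy).** A *$k$-strategy* for $\mathcal I$ is a family $H=(H_U)$, indexed by the sets of at most $k$ variables, with two properties:

- each $H_U$ is a nonempty set of partial solutions on $U$;
- for $V\subseteq U$, restriction is a surjection $\rho_{UV}\colon H_U\to H_V$.

A *solution to $H$ in $\mathcal N$* is a family $f_U\in\mathcal N^{(H_U)}$ such that $\mathcal N^{(\rho_{UV})}(f_U)=f_V$ whenever $V\subseteq U$.

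A union of $k$-strategies is a $k$-strategy. Hence there is a largest one if there is any, and the $k$-consistency algorithm computes it. The structure $\mathbb E$ has *bounded width* if, for some $k$, every instance with a $k$-strategy is solvable.

**Definition 2.2 ($k$-consistency reduction).** Let $H$ be the largest $k$-strategy for $\mathcal I$. If there is none, let all $H_U$ be empty. The *$k$-consistency reduction* to $\mathrm{PCSP}(\mathbb A',\mathbb B')$ takes the disjoint union of the structures $(\mathbb A')^{H_U}$, viewed as an instance. It then identifies $\varphi\in (A')^{H_V}$ with $\varphi\circ\rho_{UV}\in (A')^{H_U}$ whenever $V\subseteq U$.

If $\mathcal I$ is solvable, then the output is solvable in $\mathbb A'$. Solutions of the output in $\mathbb B'$ are exactly the solutions to $H$ in $\mathcal N$. A solution to a smaller strategy yields a solution to the largest one, by taking minors along the inclusions. We obtain the following criterion.

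**Lemma 2.3.** *Suppose that an unsolvable instance of $\mathrm{CSP}(\mathbb E)$ has a $k$-strategy with a solution in $\mathrm{Pol}(\mathbb A',\mathbb B')$. Then the $k$-consistency reduction from $\mathrm{CSP}(\mathbb E)$ to $\mathrm{PCSP}(\mathbb A',\mathbb B')$ is not correct.*

We work with linear equations modulo a prime $p$ and with quadratic equations modulo 2:

$$\mathbb L_p=(\mathbb Z_p;\ x+y=z,\ x=1),\qquad \mathbb S=(\mathbb Z_2;\ x+y=z,\ xy=z,\ x=1).$$

We use three known results.

**Theorem 2.4** ([DO24]). *Reducibility by consistency is transitive and includes reducibility by gadgets.*

**Theorem 2.5** ([FV98, BK14]; see [BKW17]). *No $\mathbb L_p$ has bounded width. If $\mathbb E$ does not have bounded width, then $\mathrm{CSP}(\mathbb L_p)$ has a gadget reduction to $\mathrm{CSP}(\mathbb E)$ for some prime $p$.*

Let $\mathrm{NAE}=\{0,1\}^4\setminus\{0000,1111\}$.

**Theorem 2.6** ([Hås01], splitting sets of size four). *For every $\varepsilon>0$, it is NP-hard to distinguish solvable instances of $\mathrm{CSP}(\{0,1\};\mathrm{NAE})$ from those in which every assignment satisfies at most a $7/8+\varepsilon$ fraction of the constraints.*

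## 3 Tournament solutions

### 3.1 The template

Put $r=24$ and $R=\mathrm{NAE}^6\subseteq\{0,1\}^r$. An *$R$-instance* consists of a finite set of variables and a set of $r$-tuples of variables, called its constraints. A Boolean assignment $s$ satisfies a constraint $C$ if $s(C)\in R$.

**Definition 3.1 (Tournament solution).** A *tournament solution* to an $R$-instance is a family $(s_C)$ of Boolean assignments to all its variables, one for each constraint $C$, such that

$$s_C(C')\in R\quad\text{or}\quad s_{C'}(C)\in R$$

for all constraints $C,C'$, including $C=C'$.

**Definition 3.2 (The template).** Let $A=R\times\{0,1\}$ and $B=\{0,1\}$. The structures $\mathbb A$ and $\mathbb B$ have one relation $T$, of arity $2r$:

$$
\begin{aligned}
T^{\mathbb A}&=\big\{\big((\mathbf b,a_1),\dots,(\mathbf b,a_r),(\mathbf a,b_1),\dots,(\mathbf a,b_r)\big)\ \big|\ \mathbf a,\mathbf b\in R\big\},\\
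T^{\mathbb B}&=\big(R\times\{0,1\}^r\big)\cup\big(\{0,1\}^r\times R\big).
\end{aligned}
$$

The second projection is a homomorphism $\mathbb A\to\mathbb B$, so this is a template. Note that $T^{\mathbb B}$ contains no constant tuple.

To an instance $\mathcal J$ of $\mathrm{PCSP}(\mathbb A,\mathbb B)$ we associate an $R$-instance $\mathrm{bits}(\mathcal J)$. For each variable $u$ of $\mathcal J$, take symbols $u^0,u^1,\dots,u^r$. They stand for the bits of the value $\big((u^1,\dots,u^r),u^0\big)\in A$. For each constraint $u_1\dots u_rv_1\dots v_r\in T$ and all $i,j\in[r]$, identify

$$u_i^j\ \text{ with }\ v_j^0,\qquad v_i^j\ \text{ with }\ u_j^0. \tag{3.1}$$

The variables of $\mathrm{bits}(\mathcal J)$ are the classes $[u^j]$ of the generated equivalence relation. Its constraints are the tuples $C_u=([u^1],\dots,[u^r])$.

**Lemma 3.3.** *Let $\mathcal J$ be an instance of $\mathrm{PCSP}(\mathbb A,\mathbb B)$.*

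1. *The bits of a solution to $\mathcal J$ in $\mathbb A$ form a solution to $\mathrm{bits}(\mathcal J)$.*
2. *If $\mathrm{bits}(\mathcal J)$ has a tournament solution, then $\mathcal J$ is solvable in $\mathbb B$.*

*Proof.* Every tuple of $T^{\mathbb A}$ respects the identifications (3.1), and the first component of every element of $A$ lies in $R$. This gives the first item.

For the second, assign to $u$ the value $s_{C_u}([u^0])$. Consider a constraint $u_1\dots u_rv_1\dots v_r\in T$, and put

$$C=([v_1^0],\dots,[v_r^0]),\qquad C'=([u_1^0],\dots,[u_r^0]).$$

By (3.1), $C_{u_i}=C$ and $C_{v_i}=C'$ for all $i$. Hence $u_1\dots u_r$ receives the tuple $s_C(C')$, and $v_1\dots v_r$ receives $s_{C'}(C)$. One of these tuples is in $R$. ∎

### 3.2 Hardness

**Proposition 3.4.** *$\mathrm{PCSP}(\mathbb A,\mathbb B)$ is NP-hard.*

*Proof.* We reduce from Theorem 2.6 with $7/8+\varepsilon=0.88$. Given an NAE-instance, form the $R$-instance $\mathcal K$ on the same variables whose constraints are all concatenations of six original constraints. Let $\mu$ be the distribution on the constraints of $\mathcal K$ obtained by choosing the six parts uniformly and independently.

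The output $\mathcal J$ has a variable $(C,x)$ for each constraint $C$ and each variable $x$ of $\mathcal K$. For any two constraints $C=y_1\dots y_r$ and $C'=x_1\dots x_r$, it has the constraint

$$(C,x_1)\dots(C,x_r)\,(C',y_1)\dots(C',y_r)\in T.$$

This construction takes polynomial time. If $s$ solves the original instance, then $(C,x)\mapsto(s(C),s(x))$ solves $\mathcal J$ in $\mathbb A$.

Now take a solution to $\mathcal J$ in $\mathbb B$, and let $s_C(x)$ be the value of $(C,x)$. Then $(s_C)$ is a tournament solution to $\mathcal K$. Draw $C$ and $C'$ independently from $\mu$. The events $s_C(C')\in R$ and $s_{C'}(C)\in R$ have the same probability, and one of them always occurs. So each has probability at least $1/2$.

Consequently, some fixed $s_C$ satisfies a $\mu$-random constraint with probability at least $1/2$. If $s_C$ satisfies a fraction $\gamma$ of the original constraints, this probability equals $\gamma^6$. Since $0.88^6<1/2$, we get $\gamma>0.88$. ∎

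### 3.3 Rounding

We now turn a family of almost correct assignments into a tournament solution.

**Lemma 3.5.** *Let $t\geq1$ and $N=8^t$. Suppose that an $R$-instance has assignments $h_1,\dots,h_N$ such that every constraint is violated by $h_i$ for at most $t$ indices $i$. Then it has a tournament solution.*

*Proof.* We need a tournament on $[N]$ in which every set of at most $t$ vertices is beaten by a single vertex outside it. We recall Erdős's argument [Erd63].

Orient each edge uniformly and independently. For a fixed $t$-element set, the probability that no outside vertex beats all of it is $(1-2^{-t})^{N-t}$. The probability that this happens for some $t$-element set is at most

$$N^t\exp\!\big(-(N-t)2^{-t}\big)=\exp\!\big(3t^2\ln2-4^t+t2^{-t}\big)<1,$$

since $4^t\geq4t^2$ and $t2^{-t}\leq1/2$. Smaller sets are contained in $t$-element sets, so the required tournament exists.

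For a constraint $C$, let $Z_C=\{i\mid h_i(C)\notin R\}$. Choose $v(C)\notin Z_C$ that beats every member of $Z_C$, and put $s_C=h_{v(C)}$. If $s_C$ violates $C'$, then $v(C)\in Z_{C'}$, so $v(C')$ beats $v(C)$. If also $s_{C'}$ violates $C$, then $v(C)$ beats $v(C')$. A tournament has no loops and no cycles of length two, so the two violations cannot both occur. ∎

**Lemma 3.6.** *Let $t\geq1$, and let $\mathcal K$ be an $R$-instance with at most $2^{t^2}$ constraints. Suppose that some distribution on assignments violates each constraint with probability at most $16^{-t}$. Then $\mathcal K$ has a tournament solution.*

*Proof.* Sample $N=8^t$ assignments independently. A fixed constraint is violated by more than $t$ of them with probability at most

$$(N\cdot16^{-t})^{t+1}=2^{-t(t+1)}.$$

By the union bound, some sample meets the assumption of Lemma 3.5. ∎

It follows that every No-instance of our problem carries a gap.

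**Corollary 3.7.** *Let $\mathcal J$ have $m\geq2$ variables and no solution in $\mathbb B$. Then there is a distribution on the constraints of $\mathrm{bits}(\mathcal J)$ under which every assignment violates a random constraint with probability greater than $16^{-\lceil\sqrt{\log_2m}\,\rceil}$.*

*Proof.* By Lemmas 3.3 and 3.6, every distribution on assignments violates some constraint with probability greater than this bound. Apply the minimax theorem. ∎

Unsolvability alone guarantees only a gap of $1/m$. Any polynomial-time many-one reduction to our problem, followed by $\mathrm{bits}$, preserves solvability and raises this gap to $m^{-o(1)}$. We do not claim that the distribution can be computed efficiently.

## 4 Consistency reductions

### 4.1 Selecting one of many instances

Let $\mathcal I_1,\dots,\mathcal I_N$ be instances, all of $\mathrm{CSP}(\mathbb L_p)$ or all of $\mathrm{CSP}(\mathbb S)$.

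**Definition 4.1.** The instance $\mathrm{Sel}(\mathcal I_1,\dots,\mathcal I_N)$ is over the same template. Its variables are disjoint copies of the variables of the $\mathcal I_i$, called *parts*, together with $y_1,\dots,y_N$ and $z_0,\dots,z_N$, which belong to no part. Its constraints are:

- the ternary constraints of each $\mathcal I_i$, on part $i$;
- $z_0+z_0=z_0$, $z_N=1$, and $z_{i-1}+y_i=z_i$ for $i\in[N]$;
- $x+z_0=y_i$ for each constraint $x=1$ of $\mathcal I_i$.

For $i\in[N]$, let $g_i$ be the assignment that gives $1$ to $y_i$ and to $z_i,\dots,z_N$, and gives $0$ to all other variables.

The assignment $g_i$ satisfies every constraint that has no variable in part $i$. If we change $g_i$ on part $i$, the remaining constraints say exactly that the new values solve $\mathcal I_i$.

**Lemma 4.2.** *If $\mathcal I_i$ is solvable, then $\mathrm{Sel}(\mathcal I_1,\dots,\mathcal I_N)$ has a solution that agrees with $g_i$ outside part $i$. If no $\mathcal I_i$ is solvable, then $\mathrm{Sel}(\mathcal I_1,\dots,\mathcal I_N)$ is unsolvable.*

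*Proof.* The first claim follows from the preceding remark. For the second, consider a solution. It has $z_0=0$ and $y_1+\dots+y_N=1$, so some $y_i$ is nonzero. Over $\mathbb S$ this means $y_i=1$, and the values on part $i$ solve $\mathcal I_i$. Over $\mathbb L_p$, the values on part $i$ divided by $y_i$ solve $\mathcal I_i$. ∎

### 4.2 Proof of Theorem 1.1

Fix a prime $p$ and $k\geq1$. By Theorem 2.5, there is an unsolvable instance $\mathcal I$ of $\mathrm{CSP}(\mathbb L_p)$ with a $3k$-strategy. Let $G$ be its largest $3k$-strategy, and put

$$t=(r+1)k,\qquad N=8^t,\qquad \mathcal P=\mathrm{Sel}(\underbrace{\mathcal I,\dots,\mathcal I}_{N}).$$

By Lemma 4.2, $\mathcal P$ is unsolvable.

For a set $U$ of at most $3k$ variables of $\mathcal P$, let $U_i$ be its intersection with part $i$. We also view $U_i$ as a set of variables of $\mathcal I$. Define

$$H^i_U=\{h\colon U\to\mathbb Z_p\ \mid\ h|_{U_i}\in G_{U_i},\ \ h=g_i\text{ on }U\setminus U_i\},\qquad H_U=\bigcup_{i\in[N]}H^i_U.$$

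By the remark after Definition 4.1, the members of $H^i_U$ are partial solutions. Restriction maps $H^i_U$ onto $H^i_V$, because $G$ is a strategy. So each $H^i$ is a $3k$-strategy for $\mathcal P$, and so is $H$. Moreover,

$$g_i|_U\in H_U\quad\text{whenever $U$ is disjoint from part $i$.} \tag{4.1}$$

**Proposition 4.3.** *The $k$-strategy $(H_U)_{|U|\leq k}$ has a solution in $\mathcal M=\mathrm{Pol}(\mathbb A,\mathbb B)$.*

*Proof.* We build an $R$-instance from $H$, find a tournament solution to it, and read off the polymorphisms.

*Step 1: the $R$-instance.* An *event* is a pair $(U,X)$, where $|U|\leq k$ and $X\colon H_U\to\{0,1\}$. Call two events $(U,X)$ and $(V,Y)$ *equivalent* if

$$X(h|_U)=Y(h|_V)\quad\text{for all }h\in H_{U\cup V}.$$

This relation is reflexive and symmetric. To see that it is transitive, let $(U,X)$ be equivalent to $(V,Y)$, and let $(V,Y)$ be equivalent to $(W,Z)$. Since $H$ is a $3k$-strategy, every $h\in H_{U\cup W}$ extends to some $h'\in H_{U\cup V\cup W}$. Then $X(h|_U)=Y(h'|_V)=Z(h|_W)$.

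Let $\mathcal K$ be the $R$-instance whose variables are the equivalence classes $[U,X]$. Its constraints are the tuples

$$([U,Y_1],\dots,[U,Y_r])\quad\text{such that }(Y_1(h),\dots,Y_r(h))\in R\text{ for all }h\in H_U. \tag{4.2}$$

*Step 2: a tournament solution.* Fix a representative of each class. For $i\in[N]$, define an assignment $h_i$ to the variables of $\mathcal K$ as follows. A class with representative $(V,Z)$ gets the value $Z(g_i|_V)$ if $V$ is disjoint from part $i$, and the value $0$ otherwise. This is well defined by (4.1).

Consider a constraint (4.2), and let $(V_j,Z_j)$ be the representative of $[U,Y_j]$. The set $U\cup V_1\cup\dots\cup V_r$ has at most $t$ elements, so it meets at most $t$ parts. Suppose that it is disjoint from part $i$. By (4.1), the restriction of $g_i$ to $U\cup V_j$ lies in $H_{U\cup V_j}$. Therefore

$$h_i([U,Y_j])=Z_j(g_i|_{V_j})=Y_j(g_i|_U)\quad\text{for all }j\in[r].$$

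As $g_i|_U\in H_U$, the assignment $h_i$ satisfies the constraint. Thus every constraint is violated for at most $t$ indices $i$. Lemma 3.5 gives a tournament solution $(s_C)$ to $\mathcal K$.

*Step 3: the polymorphisms.* An element $\varphi\in A^{H_U}$ is a pair $(\mathbf Y,X)$ of maps $\mathbf Y=(Y_1,\dots,Y_r)\colon H_U\to R$ and $X\colon H_U\to\{0,1\}$. Write $[U,\mathbf Y]$ for the constraint (4.2), and define

$$f_U(\mathbf Y,X)=s_{[U,\mathbf Y]}\big([U,X]\big).$$

A tuple in the relation $T$ of $\mathbb A^{H_U}$ has the form

$$\big((\mathbf Y,X_1),\dots,(\mathbf Y,X_r),(\mathbf X,Y_1),\dots,(\mathbf X,Y_r)\big)$$

with $\mathbf X,\mathbf Y\colon H_U\to R$. Put $C=[U,\mathbf Y]$ and $C'=[U,\mathbf X]$. The image of this tuple under $f_U$ is $\big(s_C(C'),s_{C'}(C)\big)$, which lies in $T^{\mathbb B}$. Hence $f_U\in\mathcal M^{(H_U)}$.

Finally, let $V\subseteq U$. Every event $(V,X)$ is equivalent to $(U,X\circ\rho_{UV})$. It follows that $f_U(\varphi\circ\rho_{UV})=f_V(\varphi)$ for all $\varphi\in A^{H_V}$, which is the required minor identity. ∎

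*Proof of Theorem 1.1.* NP-hardness is Proposition 3.4.

By Proposition 4.3 and Lemma 2.3, no $\mathrm{CSP}(\mathbb L_p)$ reduces to $\mathrm{PCSP}(\mathbb A,\mathbb B)$ by consistency. Theorems 2.4 and 2.5 extend this conclusion to every $\mathbb E$ that does not have bounded width.

Conversely, suppose that $\mathbb E$ has bounded width, and take a corresponding $k$. On an unsolvable instance, all the sets $H_U$ in Definition 2.2 are empty. The structure $\mathbb A^{\emptyset}$ has one element, and its relation contains the constant tuple. It has no homomorphism to $\mathbb B$, so the $k$-consistency reduction is correct. ∎

### 4.3 Incomparable hard templates

*Proof of Theorem 1.2.* For a prime $q$, let $\mathbb A_q$ and $\mathbb B_q$ have the domains $A\sqcup\mathbb Z_q$ and $B\sqcup\mathbb Z_q$. They carry the relations $T^{\mathbb A}$ and $T^{\mathbb B}$, respectively, and both carry the relations of $\mathbb L_q$ on $\mathbb Z_q$.

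The problem $\mathrm{PCSP}(\mathbb A_q,\mathbb B_q)$ contains $\mathrm{PCSP}(\mathbb A,\mathbb B)$, so it is NP-hard. It also contains $\mathrm{CSP}(\mathbb L_q)$, which therefore reduces to it by a gadget. By Theorem 2.4, it remains to show that $\mathrm{CSP}(\mathbb L_p)$ does not reduce to it by consistency when $p\neq q$.

Fix $k$, and take $G$, $\mathcal P$, $H$, and $(f_U)$ from Section 4.2. The affine hulls of the sets $G_U$ again form a strategy. Since $G$ is the largest one, each $G_U$ is an affine space over $\mathbb Z_p$, and so is each $H^1_U$. In particular, $|H^1_U|$ is a power of $p$ and is invertible in $\mathbb Z_q$. For $\varphi\in (A\sqcup\mathbb Z_q)^{H_U}$, define

$$
f'_U(\varphi)=
\begin{cases}
f_U(\varphi) & \text{if all values of $\varphi$ are in } A,\\[2pt]
|H^1_U|^{-1}\sum_{h\in H^1_U}\varphi(h) & \text{if all values of $\varphi$ are in }\mathbb Z_q,\\[2pt]
0\in B & \text{otherwise.}
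\end{cases}
$$

The first case preserves $T$, and the second preserves the relations of $\mathbb L_q$. Elements in the third case occur in no tuple of any relation of the power. So $f'_U$ is a polymorphism.

Since $\rho_{UV}$ is surjective, $\varphi$ and $\varphi\circ\rho_{UV}$ fall under the same case. The restriction $H^1_U\to H^1_V$ is a surjective affine map, so its fibers have equal size and it preserves averages. Hence $(f'_U)$ is a solution to $(H_U)_{|U|\le k}$ in $\mathrm{Pol}(\mathbb A_q,\mathbb B_q)$, and Lemma 2.3 applies. ∎

## 5 Definable reductions

We regard an instance as a structure whose elements are its variables. An *FPC interpretation* of dimension $d$ consists of FPC formulas that define:

- a set of $d$-tuples, whose entries are elements or numbers bounded by the number of elements;
- an equivalence relation on this set;
- the output relations, which are invariant under this equivalence.

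The output is the quotient structure. FPC interpretations compose, and they include gadget reductions up to homomorphic equivalence [ABD09, DO24]. The construction $\mathrm{bits}$ is also an FPC interpretation, as it only takes $r+1$ copies of each variable and a transitive closure.

In the *bijective $w$-pebble game* on two structures, there are $w$ pairs of pebbles. In each round, Spoiler lifts a pair, Duplicator chooses a bijection between the structures, and Spoiler puts the pair on an element and its image. Duplicator wins if the pebbles always define a partial isomorphism. We use two known facts.

**Theorem 5.1** ([Hel96, Ott97]). *For every FPC formula there is a $w$ with the following property. If Duplicator wins the bijective $w$-pebble game with pebbles initially on $\bar a$ in $\mathcal I$ and on $\bar a'$ in $\mathcal I'$, then the formula has the same truth value at $(\mathcal I,\bar a)$ and $(\mathcal I',\bar a')$, for all values of its number variables.*

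**Theorem 5.2** ([ABD09]). *For every prime $p$ and every $w$, there are a solvable instance $\mathcal I^+$ and an unsolvable instance $\mathcal I^-$ of $\mathrm{CSP}(\mathbb L_p)$ on which Duplicator wins the bijective $w$-pebble game.*

*Proof of Theorem 1.3.* By Theorem 2.5, we may assume that $\mathbb E=\mathbb L_p$. Suppose that an FPC interpretation $\Theta$ is a reduction, and let $\Theta'=\mathrm{bits}\circ\Theta$. Let $d$ be the dimension of $\Theta'$. Choose $w\geq rd$ that works in Theorem 5.1 for all formulas of $\Theta'$, and take $\mathcal I^+,\mathcal I^-$ from Theorem 5.2.

Put $t=rd$ and $N=8^t$. Let $\mathcal P=\mathrm{Sel}(\mathcal I^-,\dots,\mathcal I^-)$, with $N$ parts. Let $\mathcal P_i$ be the same instance with $\mathcal I^+$ in part $i$. By Lemma 4.2, $\mathcal P$ is unsolvable and every $\mathcal P_i$ is solvable. By Lemma 3.3, each $\Theta'(\mathcal P_i)$ has a solution $\sigma_i$.

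We claim that Duplicator wins the game on $(\mathcal P,\bar a)$ and $(\mathcal P_i,\bar a)$ for every tuple $\bar a$ of at most $w$ elements outside part $i$. She plays the identity outside part $i$ and her winning strategy for $(\mathcal I^-,\mathcal I^+)$ inside it. The only constraints connecting part $i$ with the rest are $x+z_0=y_i$. They correspond to the constraints $x=1$, which her strategy preserves. This proves the claim.

Fix a representative $d$-tuple for each variable of $\Theta'(\mathcal P)$. We define assignments $h_1,\dots,h_N$ to these variables. Suppose that the representative $\bar a$ of a variable avoids part $i$. By the claim, $\bar a$ also represents a variable of $\Theta'(\mathcal P_i)$, and we let $h_i$ take the value of $\sigma_i$ on that variable. In all other cases, $h_i$ takes the value $0$.

The $r$ representatives in a constraint of $\Theta'(\mathcal P)$ meet at most $t$ parts. If they all avoid part $i$, then by the claim they also form a constraint of $\Theta'(\mathcal P_i)$. That constraint is satisfied by $\sigma_i$, so the original one is satisfied by $h_i$.

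By Lemma 3.5, $\Theta'(\mathcal P)$ has a tournament solution. By Lemma 3.3, $\Theta(\mathcal P)$ is solvable in $\mathbb B$. This contradicts the unsolvability of $\mathcal P$. ∎

## 6 Local reductions

**Definition 6.1 (Locality).** A *reduction with locality $\ell(n)$* from $\mathrm{CSP}(\mathbb E)$ to $\mathrm{PCSP}(\mathbb A,\mathbb B)$ is a polynomial-time algorithm with the following output on an instance $\mathcal I$ of size $n$:

- an instance $\mathcal J$;
- for each variable $u$ of $\mathcal J$, a set $S_u$ of at most $\ell(n)$ variables of $\mathcal I$ and a circuit computing a function $\varphi_u\colon E^{S_u}\to A$.

We require that:

1. for every solution $s$ to $\mathcal I$, the map $u\mapsto\varphi_u(s|_{S_u})$ solves $\mathcal J$ in $\mathbb A$;
2. if $\mathcal J$ is solvable in $\mathbb B$, then $\mathcal I$ is solvable.

For example, replace the largest strategy in Definition 2.2 by any polynomial-time computable family $(H_U)$ that is closed under restriction and contains the restrictions of all solutions. If the resulting reduction is correct, then it has locality $k$. For a variable represented by $\varphi\in A^{H_U}$, take $S_u=U$ and extend $\varphi$ arbitrarily to $E^U$.

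*Proof of Theorem 1.4.* We may assume that $\delta<1$. Since $\mathrm P\neq\mathrm{NP}$, the dichotomy theorem gives a gadget reduction from $\mathrm{CSP}(\mathbb S)$ to $\mathrm{CSP}(\mathbb E)$ [Bul17, Zhu20, BOP18]. It increases the size by a constant factor, and the value of each new variable is a function of boundedly many old ones. We may therefore assume that $\mathbb E=\mathbb S$.

Suppose that a reduction with locality $O(n^{1-\delta})$ exists. We decide the NP-complete problem $\mathrm{CSP}(\mathbb S)$ in polynomial time. Fix an integer $c$ with $(c+1)\delta\geq2$. Given an instance $\mathcal I$ of size $n$, proceed as follows.

1. Put $N=n^c$ and form $\mathcal P=\mathrm{Sel}(\mathcal I,\dots,\mathcal I)$ with $N$ parts.
2. Run the reduction on $\mathcal P$ to obtain $\mathcal J$, the sets $S_u$, and the functions $\varphi_u$. Put $\mathcal K=\mathrm{bits}(\mathcal J)$ and $\ell=\max_u|S_u|$.
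3. Choose a representative $u^j$ of each variable of $\mathcal K$. For $i\in[N]$, let $h_i$ assign to this variable the bit of $\varphi_u(g_i|_{S_u})$ in position $j$.
4. Accept if and only if every constraint of $\mathcal K$ is violated by $h_i$ for at most $r\ell$ indices $i$.

The assignments $g_i$ are explicit, so the procedure runs in polynomial time.

Suppose that $\mathcal I$ is solvable. By Lemma 4.2, $\mathcal P$ has a solution $g'_i$ that agrees with $g_i$ outside part $i$. Carrying out step 3 with $g'_i$ in place of $g_i$ gives a solution $h'_i$ to $\mathcal K$, by Definition 6.1 and Lemma 3.3. The $r$ sets $S_u$ of the representatives in a constraint meet at most $r\ell$ parts. For every other $i$, the assignments $h_i$ and $h'_i$ agree on this constraint. Hence the procedure accepts.

Conversely, suppose that the procedure accepts. The size of $\mathcal P$ is $O(n^{c+1})$, so

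$$\ell=O\big(n^{(c+1)(1-\delta)}\big)=O(n^{c-1}).$$

For a uniformly random $i$, the assignment $h_i$ therefore violates each constraint with probability at most $r\ell/N=O(1/n)$.

The instance $\mathcal K$ has $n^{O(1)}$ constraints, which is at most $2^{t^2}$ for some $t=O(\sqrt{\log n})$. For this $t$ we have $16^{-t}=n^{-o(1)}$. So Lemma 3.6 applies for all sufficiently large $n$, and $\mathcal K$ has a tournament solution. By Lemma 3.3, $\mathcal J$ is solvable in $\mathbb B$. Then $\mathcal P$ is solvable by Definition 6.1, and $\mathcal I$ is solvable by Lemma 4.2.

Instances below the size threshold are decided by exhaustive search. Thus $\mathrm P=\mathrm{NP}$, a contradiction. ∎
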